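\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

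\begin{document}

\title[The inverse class group problem for orders]{The inverse class group problem for orders in towers of real abelian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite abelian group. We prove that every sufficiently high layer $K$ of the cyclotomic $\Z_p$-extension of $\Q$ contains infinitely many orders with class group $A\times\Cl(K)$. No form of the Riemann hypothesis is used. Hence a positive answer to Weber's class number problem implies that every finite abelian group is the class group of an order in a number field. Conversely, the latter statement implies that infinitely many number fields have prime power class number. Unconditionally, every abelian group of order at most $10^9$ is the class group of infinitely many orders in one explicit field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

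Let $K$ be a number field with ring of integers $\cO_K$, and let $\cO\subseteq\cO_K$ be an order. The invertible fractional ideals of $\cO$ modulo the principal ones form a finite abelian group $\Pic(\cO)$, the class group of $\cO$. Extension of ideals gives a surjection
\begin{equation}\label{surj}
\Pic(\cO)\longrightarrow\Pic(\cO_K)=\Cl(K).
\end{equation}
Whether every finite abelian group is of the form $\Cl(K)$ is a well-known open problem. It is natural to allow non-maximal orders, as Gauss did for binary quadratic forms, and to ask whether every finite abelian group is of the form $\Pic(\cO)$. We call this the inverse class group problem for orders.

The known realization theorems either enlarge the class of rings or prescribe only part of the group. Claborn \cite{Claborn} proved that every abelian group is the class group of a Dedekind domain, and Perret \cite{Perret} realized every finite abelian group by a ring of $S$-integers. Yahagi \cite{Yahagi} showed that every finite abelian $p$-group is the Sylow $p$-subgroup of some $\Cl(K)$, with no control at the other primes.

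For an order, the kernel of (\ref{surj}) is a quotient of a group of residue classes by the units of $K$. Controlling it at all primes at once is a problem of the same kind as Artin's primitive root conjecture. Lenstra \cite{Lenstra} treated such problems under the generalized Riemann hypothesis. Unconditional results come from the sieve method of Gupta and Murty \cite{GM}, which was refined by Heath-Brown \cite{HB} and applied to units of abelian fields by Narkiewicz \cite{Nark}. The closest earlier work that we know of is that of Pollack \cite{Pollack}, who used results of this kind to control class groups of real quadratic orders. The method of Gupta and Murty is designed to make the quotient by the units small. Our first result shows that the quotient can be prescribed.

\begin{lthm}[Theorem \ref{main}]\label{thmA}
There is an absolute constant $c$ with the following property. Let $A$ be a finite abelian group, and let $K$ be a real abelian number field which has prime power conductor or class number one. If $[K:\Q]\ge c\log(2|A|)$, then $K$ contains infinitely many orders $\cO$ such that
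$$\Pic(\cO)\simeq A\times\Cl(K).$$
\end{lthm}

Theorem \ref{thmA} applies to all but finitely many layers of the cyclotomic $\Z_p$-extension
$$\Q=K_0\subseteq K_1\subseteq K_2\subseteq\cdots$$
for any prime $p$. Weber's class number problem asks whether all these layers have class number one when $p=2$. A positive answer is expected, and is known up to $K_6$ \cite{Miller1}. It would now solve the inverse class group problem for orders.

We do not solve that problem unconditionally. Our second result shows that any solution has to contain a statement about maximal orders.

\begin{lthm}[Theorem \ref{equiv}]\label{thmB}
The following are equivalent.
\begin{enumerate}
\item Every finite abelian group is the class group of an order in a real abelian field of class number one.
\item There are real abelian fields of class number one and arbitrarily large degree.
\end{enumerate}
Moreover, if every finite abelian group is the class group of an order in some number field, then there are infinitely many number fields whose class number is $1$ or a prime power.
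\end{lthm}

As far as we know, the last conclusion is itself an open problem. The known fields of class number one already give the following.

\begin{lthm}[Corollary \ref{explicit}]\label{thmC}
Every abelian group of order at most $10^9$ is the class group of infinitely many orders in $\Q(\zeta_{151})^+$.
\end{lthm}

Our orders are obtained by gluing two primes of $K$ above each of several split rational primes $\ell$. The direct way to create a factor $\Z/m\Z$ is to require the relevant units to be $m$-th powers modulo $\ell$. This is a splitting condition in a non-abelian field, and the known level of distribution for such primes is too small for the method of Gupta and Murty. We therefore impose only congruence conditions in the lower bound sieve, and use the non-abelian field only in an upper bound sieve. This shows that the primes produced by the lower bound sieve occupy a proportion of the possible Frobenius elements which is at worst polynomially small. We cannot say which elements these are. However, the pigeonhole principle gives two primes whose power residue symbols agree modulo $m$, and such a pair also creates a factor $\Z/m\Z$. The coincidences that would create further factors are exponentially rare in the degree, so they can be avoided.

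Section \ref{prelim} recalls what we need about orders and sieves. In Section \ref{gluing} we construct the orders and compute their class groups. Section \ref{frob} contains the sieve argument and the choice of the Frobenius elements. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{inverse}, and Theorem \ref{thmC} is among the examples of Section \ref{examples}.

\section{Preliminaries}\label{prelim}

The letters $p$, $q$ and $\ell$ denote rational primes, and $\zeta_m$ is a primitive $m$-th root of unity. For a finite abelian group $A$ we put $\rk_q(A)=\dim_{\F_q}A/qA$.

\subsection{The class group of an order}
Let $\cO$ be an order in $K$ and let $U=\cO_K^\times$. Write $\widehat{R}=R\otimes_\Z\widehat{\Z}$ for a ring $R$. The invertible ideals of $\cO$ are the locally principal ones, so
\begin{equation}\label{idelic}
\Pic(\cO)\simeq\widehat{K}^\times/K^\times\widehat{\cO}^\times .
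\end{equation}
In particular there is an exact sequence
\begin{equation}\label{exact}
U\longrightarrow\widehat{\cO}_K^\times/\widehat{\cO}^\times\longrightarrow\Pic(\cO)\longrightarrow\Cl(K)\longrightarrow1,
\end{equation}
in which the second group is finite. See \cite[Chapter I, \S12]{Neukirch}.

\subsection{Sifting shifted primes}
Fix an even integer $Q\ge2$. We say that a set $\cP$ of primes has \emph{density $\alpha$ and level $\theta$} if
$$\sum_{\substack{e\le x^\theta\\ (e,Q)=1}}\left|\#\{\ell\in\cP:\ell\le x,\ \ell\equiv1\bmod e\}-\frac{\alpha\operatorname{li}(x)}{\varphi(e)}\right|=O\left(\frac{x}{\log^3x}\right).$$
Let $\cP(x,z)$ be the set of $\ell\in\cP$ with $\ell\le x$ such that every prime factor $q<z$ of $\ell-1$ divides $Q$.

\begin{theorem}\label{sieve}
There is a constant $\kappa>0$, depending only on $Q$, with the following property. If $\cP$ has density $\alpha$ and level $\theta>0$, and $s\in[2,3]$ is fixed, then as $x\to\infty$,
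$$\left(\frac{\kappa\alpha\log(s-1)}{\theta}+o(1)\right)\frac{x}{\log^2x}\le\#\cP(x,x^{\theta/s})\le\left(\frac{\kappa\alpha}{\theta}+o(1)\right)\frac{x}{\log^2x}.$$
\end{theorem}
\begin{proof}
This is the linear sieve; see \cite[Chapters 11 and 12]{FI}. On $[2,3]$ its lower and upper functions are $2e^\gamma\log(s-1)/s$ and $2e^\gamma/s$, where $\gamma$ is Euler's constant. By Mertens' theorem, $\prod_{q<z,\,q\nmid Q}(1-\frac1{q-1})\sim\kappa_0/\log z$ for some $\kappa_0>0$. Take $\kappa=2e^\gamma\kappa_0$.
\end{proof}

The levels that we need are supplied by the following form of the Bombieri--Vinogradov theorem, due to Murty and Murty \cite{MM}; see also \cite{MP}.

\begin{theorem}\label{BV}
Let $N/\Q$ be a finite Galois extension in which every ramified prime divides $Q$. Let $\mathcal{C}$ be a conjugacy class of $\Gal(N/\Q)$ which meets an abelian subgroup of index $d$. Then the set of primes $\ell\nmid Q$ with Frobenius class $\mathcal{C}$ has density $|\mathcal{C}|/[N:\Q]$ and level $\theta$ for every $\theta<1/\max(d-2,2)$.
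\end{theorem}

In the cited papers the sum runs over the moduli $e$ with $N\cap\Q(\zeta_e)=\Q$, and these include all $e$ prime to $Q$.

\subsection{Units modulo primes}
The next lemma is due to Gupta and Murty \cite{GM} for rational numbers, and their proof applies to units.

\begin{lemma}\label{GMlemma}
Let $W\subseteq U$ be a subgroup of rank at least $5$. For $y\ge1$, the number of primes $\fl$ of $K$ such that the image of $W$ in $(\cO_K/\fl)^\times$ has order at most $y$ is $O(y^{6/5})$.
\end{lemma}
\begin{proof}
Let $w_1,\ldots,w_5\in W$ be multiplicatively independent. There are more than $y$ products $\prod w_i^{e_i}$ with $0\le e_i\le y^{1/5}$, so two of them agree modulo such a prime $\fl$. Thus $\fl$ divides a non-zero integer $\prod w_i^{e_i}-1$ of $K$ with $|e_i|\le y^{1/5}$. There are $O(y)$ such integers. The logarithm of the absolute norm of each is $O(y^{1/5})$, so each has $O(y^{1/5})$ prime factors.
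\end{proof}

\section{Constructions of orders by gluing primes}\label{gluing}

In this section and the next, $K$ is a real abelian field of degree $n$ and $\sigma\ne1$ is an element of $\Gal(K/\Q)$. We fix a finite Galois stable set $S$ of primes of $K$ which generates $\Cl(K)$, and we let $U_S\supseteq U$ be the group of $S$-units. We put
$$W=\{\sigma(u)/u:u\in U\}.$$

\subsection{The glued orders}
Let $\ell_1,\ldots,\ell_k$ be distinct primes which split completely in $K$ and do not lie below $S$. Choose a prime $\fl_j$ of $K$ above each $\ell_j$, and set
$$\cO(\fl_1,\ldots,\fl_k)=\{x\in\cO_K:\sigma(x)\equiv x\bmod\fl_j\text{ for }j=1,\ldots,k\}.$$
This is the order of index $\ell_1\cdots\ell_k$ in which each $\fl_j$ is glued to $\sigma^{-1}(\fl_j)$. Define
$$G=\prod_{j=1}^k\F_{\ell_j}^\times,\qquad\rho:U_S\longrightarrow G,\qquad\rho(x)=\bigl(\sigma(x)/x\bmod\fl_j\bigr)_j.$$

\begin{proposition}\label{presentation}
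If $\rho(U_S)=\rho(U)$, then
$$\Pic(\cO(\fl_1,\ldots,\fl_k))\simeq\bigl(G/\rho(U)\bigr)\times\Cl(K).$$
\end{proposition}
\begin{proof}
Write $\cO$ for the order, and let $J\subseteq\widehat{K}^\times$ be the group of finite id\`eles which are units outside $S$. We have $\widehat{K}^\times=K^\times J$ and $K^\times\cap J=U_S$. So (\ref{idelic}) gives $\Pic(\cO)\simeq J/U_S\widehat{\cO}^\times$. The formula defining $\rho$ and the valuations at $S$ give an isomorphism $J/\widehat{\cO}^\times\simeq G\times\Z^S$. Therefore $\Pic(\cO)$ is the cokernel of
$$(\rho,\operatorname{div}):U_S\longrightarrow G\times\Z^S.$$
The image contains $\rho(U)\times0$, so by hypothesis it equals $\rho(U)\times\operatorname{div}(U_S)$. Finally, $\Z^S/\operatorname{div}(U_S)\simeq\Cl(K)$.
\end{proof}

\subsection{The action on units}
Let $\overline{U}=U/\{\pm1\}$, written additively.

\begin{definition}
We let $r(\sigma)$ be the minimum, over all primes $q$, of the rank of the endomorphism $\sigma-1$ of the $\F_q$-vector space $\overline{U}/q\overline{U}$.
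\end{definition}

Thus $W$ has rank at least $r(\sigma)$, and its image in $U/U^q$ has dimension at least $r(\sigma)$ for every $q$.

\begin{lemma}\label{rank}
If the order $e$ of $\sigma$ is $4$ or an odd prime, then $r(\sigma)\ge n/4$.
\end{lemma}
\begin{proof}
By Dirichlet's unit theorem, $(\overline{U}\otimes\Q)\oplus\Q$ is the regular representation of $\Gal(K/\Q)$. Hence $\overline{U}$ has a quotient $\Lambda$ which is a projective $\Z[\zeta_e]$-module of rank $n/e$, with $\sigma$ acting as $\zeta_e$. The space $\Lambda/q\Lambda$ has dimension $\varphi(e)n/e$. The cokernel of $\sigma-1$ on it has dimension at most $n/e$, because $\Z[\zeta_e]/(\zeta_e-1)$ is cyclic. So $r(\sigma)\ge(\varphi(e)-1)n/e\ge n/4$.
\end{proof}

\begin{assumption}\label{genus}
The field $K$ has no quadratic extension which is abelian over $\Q$ and unramified over $K$ at all places, finite and infinite.
\end{assumption}

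This holds if $K$ has class number one. It also holds if the conductor of $K$ is a power of $p$. Indeed, such an extension would then have $p$-power conductor too, so $p$ would be totally ramified in it.

\begin{lemma}\label{powers}
Under Assumption \ref{genus}, let $L\supseteq K$ be a finite abelian extension of $\Q$. For every prime $q$, the kernel of $U/U^q\to L^\times/L^{\times q}$ has dimension at most $3$.
\end{lemma}
\begin{proof}
Let $q$ be odd, and suppose that $u\in U\smallsetminus U^q$ has a $q$-th root $y\in L$. Then $X^q-u$ is irreducible over $K$. As $K(y)/K$ is Galois, $\zeta_q\in K(y)$. So $[K(\zeta_q):K]$ divides both $q$ and $q-1$. This is impossible because $K$ is real, and the kernel is trivial.

For $q=2$, the kernel is dual to $\Gal(K'/K)$, where $K'\subseteq L$ is generated by square roots of units. The extension $K'/K$ is unramified outside $2$ and $\infty$. Since $K'/\Q$ is abelian, all primes above $2$ have the same inertia group $I$ in $\Gal(K'/K)$. It is a subquotient of $\Z_2^\times$, so it is generated by two elements. By Assumption \ref{genus}, $I$ and complex conjugation generate $\Gal(K'/K)$.
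\end{proof}

\section{Frobenius elements of good primes}\label{frob}

We keep Assumption \ref{genus}, and we suppose that $r(\sigma)\ge5$. We fix an integer $m\ge1$, and we put
$$D(n)=n\prod_{(q-1)\mid n}(q-1),$$
where the product is over primes $q$. The product of all divisors of $n$ is at most $n^{\sqrt n}$, so
\begin{equation}\label{Dbound}
D(n)\le n^{1+\sqrt n}.
\end{equation}

\subsection{A residue class}
Let $M_0$ be the least common multiple of $m$ and of the primes $q$ with $(q-1)\mid n$. Let $F=K(\zeta_{M_0})$, and let $M$ be the number of roots of unity in $F$. Then $M$ is an even multiple of $M_0$, we have $F=K(\zeta_M)$, and
\begin{equation}\label{dbound}
d:=[F:\Q]\le\varphi(m)D(n).
\end{equation}
Fix an integer $Q$ divisible by $M^2$, by the conductor of $K$ and by the primes below $S$. Put $L=\Q(\zeta_Q)\supseteq F$, and identify $\Gal(L/\Q)$ with $(\Z/Q\Z)^\times$.

\begin{lemma}\label{class}
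There exists $a\in\Gal(L/F)$ such that $(\ell-1)/M$ is an integer prime to $Q$ for every prime $\ell\equiv a\bmod Q$.
\end{lemma}
\begin{proof}
Every $a\in\Gal(L/F)$ is $1$ modulo $M$. We need $a$ to move $\zeta_{qM}$ for each $q\mid M$, and to move $\zeta_q$ for each $q\mid Q$ with $q\nmid M$. For $q\mid M$, the extension $F(\zeta_{qM})/F$ has degree $q$, by the definition of $M$. These degrees are pairwise coprime, so some $a$ satisfies the first set of conditions.

Now let $q\mid Q$ and $q\nmid M$. Let $I_q\subseteq\Gal(L/\Q)$ be the inertia group at $q$, and put $J_q=I_q\cap\Gal(L/K)$. The group $J_q$ fixes $K$ and all roots of unity in $L$ of order prime to $q$, so it fixes $F$. If it fixed $\zeta_q$, then $q-1$ would divide $[I_q:J_q]$, which divides $n$. This would give $q\mid M_0$, a contradiction. Multiplying $a$ by an element of $J_q$ if necessary, we meet the condition at $q$ without affecting the others.
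\end{proof}

We fix such an $a$. Every prime $\ell\equiv a\bmod Q$ splits completely in $K$ and does not lie below $S$.

\subsection{Power residue symbols}
Let $N=L(U_S^{1/M})$. This field is Galois over $\Q$, and every prime ramified in it divides $Q$. It is the compositum of $L$ and of a Kummer extension of $F$. Hence $\Gal(N/F)$ is an abelian subgroup of index $d$ in $\Gal(N/\Q)$. Put
$$H=\Gal(N/L),\qquad C=\{g\in\Gal(N/\Q):g|_L=a\}.$$
Then $C$ is a coset of $H$ contained in $\Gal(N/F)$, and it is stable under conjugation by $\Gal(N/\Q)$.

Identify the group of $M$-th roots of unity with $\Z/M\Z$. For $g\in\Gal(N/F)$, define a homomorphism
$$v_g:U_S\longrightarrow\Z/M\Z,\qquad v_g(x)=g(y)/y,\quad\text{where }y^M=\sigma(x)/x.$$
We have $v_{gh}=v_g+v_h$. Suppose that $g\in C$ is the Frobenius element of a prime $\fL$ of $N$ above $\ell\nmid Q$. Then $g(y)\equiv y^\ell\bmod\fL$. So, viewing $v_g(x)$ as a root of unity,
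\begin{equation}\label{symbol}
v_g(x)\equiv\bigl(\sigma(x)/x\bigr)^{(\ell-1)/M}\bmod\fL .
\end{equation}
For $q\mid M$, let $v_{g,q}\in\Hom(U,\F_q)$ be the reduction modulo $q$ of the restriction of $v_g$ to $U$.

\begin{lemma}\label{kummer}
For every $q\mid M$, the subspace $\{v_{h,q}:h\in H\}$ of $\Hom(U,\F_q)$ has dimension at least $r(\sigma)-3$.
\end{lemma}
\begin{proof}
The functional $v_{h,q}$ records the action of $h$ on the $q$-th roots of the elements of $W$. So the subspace is isomorphic to $\Gal(L(W^{1/q})/L)$. By Kummer theory, this group is dual to the image of $W$ in $L^\times/L^{\times q}$. Now apply Lemma \ref{powers}.
\end{proof}

\subsection{Good primes}

\begin{definition}
A prime $\ell\equiv a\bmod Q$ is good if the following conditions hold.
\begin{enumerate}
\item Every prime factor of $(\ell-1)/M$ is at least $\ell^{1/5}$.
\item For every prime $\fl$ of $K$ above $\ell$, the image of $W$ in $(\cO_K/\fl)^\times=\F_\ell^\times$ contains the subgroup $\F_\ell^{\times M}$ of $M$-th powers.
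\end{enumerate}
We let $\Omega\subseteq C$ be the set of those $g$ which, for infinitely many good primes $\ell$, are the Frobenius element of some prime of $N$ above $\ell$.
\end{definition}

\begin{proposition}\label{density}
We have $|\Omega|\ge|C|/(2d)$.
\end{proposition}
\begin{proof}
Let $\cP$ be the set of primes $\ell\equiv a\bmod Q$. By Theorem \ref{BV} applied to $L$, it has density $\alpha=1/\varphi(Q)$ and level $12/25$. Theorem \ref{sieve} with $s=12/5$ gives
\begin{equation}\label{lower}
\#\cP(x,x^{1/5})\ge\left(\frac{25}{12}\log\Bigl(\frac75\Bigr)\,\kappa\alpha+o(1)\right)\frac{x}{\log^2x}.
\end{equation}
Let $\ell\in\cP(x,x^{1/5})$. By Lemma \ref{class}, the integer $(\ell-1)/M$ is prime to $M$ and has no prime factor below $x^{1/5}$. If $\ell$ is not good, then for some $\fl\mid\ell$ the index of the image of $W$ in $\F_\ell^\times$ is divisible by a prime factor of $(\ell-1)/M$. That image then has order at most $x^{4/5}$. By Lemma \ref{GMlemma}, all but $O(x^{24/25})$ of the primes in $\cP(x,x^{1/5})$ are good.

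The set $\Omega$ is a union of conjugacy classes. Let $\cP_\Omega\subseteq\cP$ consist of the primes whose Frobenius class lies in $\Omega$. It contains all but finitely many good primes. We have $d\ge n\ge3$, so $1/(2d)\le1/5$ and
\begin{equation}\label{compare}
\#\cP(x,x^{1/5})\le\#\cP_\Omega(x,x^{1/(2d)})+O(x^{24/25}).
\end{equation}
Put $\delta=|\Omega|/|C|$. By Theorem \ref{BV} applied to $N$, the set $\cP_\Omega$ has density $\delta\alpha$ and level $1/d$. Theorem \ref{sieve} with $s=2$ gives
\begin{equation}\label{upper}
\#\cP_\Omega(x,x^{1/(2d)})\le\bigl(d\,\delta\,\kappa\alpha+o(1)\bigr)\frac{x}{\log^2x}.
\end{equation}
Letting $x\to\infty$ in (\ref{lower}), (\ref{compare}) and (\ref{upper}), we obtain $d\,\delta\ge\frac{25}{12}\log\frac75>\frac12$.
\end{proof}

\subsection{Choosing pairs of Frobenius elements}

\begin{proposition}\label{pairs}
Let $m_1,\ldots,m_t$ be positive integers, with $t\ge1$, and suppose that $2^{r(\sigma)}\ge32\cdot4^td$. Then there are $g_1,\ldots,g_t\in\Omega$ and $h_1,\ldots,h_t\in H$ such that $g_ih_i^{m_i}\in\Omega$ for all $i$, and such that
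\begin{equation}\label{onto}
(v_{g_1},v_{h_1},\ldots,v_{g_t},v_{h_t}):U\longrightarrow(\Z/M\Z)^{2t}
\end{equation}
is surjective.
\end{proposition}
\begin{proof}
Put $r=r(\sigma)-3$ and $\eta=2^{2t-r}$. The hypothesis says that $\eta\le1/(4d)$. In particular $r\ge2t+2$, and Proposition \ref{density} gives $|\Omega|\ge2\eta|C|$.

Suppose that for each $q\mid M$ we are given a subspace $Y_q\subseteq\Hom(U,\F_q)$ of dimension at most $2t-1$. As $g$ runs over a coset of $H$ in $\Gal(N/F)$, Lemma \ref{kummer} shows that $v_{g,q}$ is uniformly distributed on an affine subspace of dimension at least $r$. So the proportion of the $g$ in this coset with $v_{g,q}\in Y_q$ for some $q\mid M$ is at most
\begin{equation}\label{bad}
\sum_qq^{2t-1-r}\le2^{2t+1-r}\sum_qq^{-2}<\eta,
\end{equation}
because the sum of $q^{-2}$ over all primes is less than $1/2$.

We choose the $g_i$ and $h_i$ in turn, so that the functionals $v_{g_1,q},v_{h_1,q},v_{g_2,q},\ldots$ remain linearly independent for every $q\mid M$. At step $i$, let $Y_q$ be the span of the $2i-2$ functionals already chosen. Let $\Omega'$ be the set of $g\in\Omega$ with $v_{g,q}\notin Y_q$ for all $q\mid M$. By (\ref{bad}) we have $|\Omega'|>\eta|C|$. The set $C$ is a disjoint union of cosets of the subgroup $H^{m_i}$ of $m_i$-th powers. In one of these cosets, $\Omega'$ occupies a proportion greater than $\eta$. Choose $g_i\in\Omega'$ in that coset.

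As $h$ runs over $H$, the element $g_ih^{m_i}$ is uniformly distributed on the same coset. Hence $g_ih^{m_i}\in\Omega$ for a proportion greater than $\eta$ of the $h\in H$. Apply (\ref{bad}) to the coset $H$ and the subspaces $Y_q+\F_qv_{g_i,q}$. It shows that one of these $h$ satisfies $v_{h,q}\notin Y_q+\F_qv_{g_i,q}$ for all $q\mid M$. We take it as $h_i$.

After $t$ steps, the map (\ref{onto}) is surjective modulo every prime factor of $M$, and hence surjective.
\end{proof}

\section{The inverse problem}\label{inverse}

\subsection{Realizing a given group}
We first prove an explicit form of Theorem \ref{thmA}.

\begin{theorem}\label{precise}
Let $K$ be a real abelian field of degree $n$ satisfying Assumption \ref{genus}, and let $\sigma\in\Gal(K/\Q)$. Let $A$ be a finite abelian group of exponent $m$ which is generated by $t\ge1$ elements. If
\begin{equation}\label{condition}
2^{r(\sigma)}\ge32\cdot4^t\,\varphi(m)\,D(n),
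\end{equation}
then $K$ contains infinitely many orders $\cO$ with $\Pic(\cO)\simeq A\times\Cl(K)$.
\end{theorem}
\begin{proof}
Write $A\simeq\prod_{i=1}^t\Z/m_i\Z$ with $m_i\mid m$. Condition (\ref{condition}) forces $r(\sigma)\ge7$, so Section \ref{frob} applies. By (\ref{dbound}) we can choose $g_i$ and $h_i$ as in Proposition \ref{pairs}.

By the definition of $\Omega$, there are good primes $\ell_1,\ldots,\ell_{2t}$ with $\ell_{j+1}>\ell_j^5$, and primes $\fL_j$ of $N$ above them, such that the Frobenius elements of $\fL_{2i-1}$ and $\fL_{2i}$ are $g_i$ and $g_ih_i^{m_i}$, respectively. Let $\fl_j=\fL_j\cap\cO_K$ and $\cO=\cO(\fl_1,\ldots,\fl_{2t})$. Let $\rho:U_S\to G$ be as in Section \ref{gluing}.

Put $R_j=\F_{\ell_j}^{\times M}$, a group of order $(\ell_j-1)/M$. These orders are prime to $M$ by Lemma \ref{class}. They are pairwise coprime, because every prime factor of $|R_j|$ is at least $\ell_j^{1/5}$ and so exceeds $\ell_1,\ldots,\ell_{j-1}$. Thus $R_j$ is a product of Sylow subgroups of $G$. Since $\ell_j$ is good, $\rho(U)$ projects onto $R_j$, and therefore contains it. So $\rho(U)$ contains $R=\prod_jR_j$.

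By (\ref{symbol}), there is an isomorphism $G/R\simeq(\Z/M\Z)^{2t}$ under which $\rho$ becomes
$$x\longmapsto\bigl(v_{g_i}(x),\ v_{g_i}(x)+m_iv_{h_i}(x)\bigr)_{i=1,\ldots,t}.$$
The image of $U_S$ is contained in the subgroup
$$B=\{(b_1,b_1',\ldots,b_t,b_t'):b_i'\equiv b_i\bmod m_i\text{ for all }i\}.$$
The image of $U$ is all of $B$, because (\ref{onto}) is surjective. It follows that $\rho(U_S)=\rho(U)$, and that
$$G/\rho(U)\simeq(\Z/M\Z)^{2t}/B\simeq\prod_{i=1}^t\Z/m_i\Z\simeq A.$$
Proposition \ref{presentation} now gives $\Pic(\cO)\simeq A\times\Cl(K)$. The prime $\ell_1$ can be taken arbitrarily large, so there are infinitely many such orders.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. Let $A$ be a finite abelian group, and let $K$ be a real abelian field of degree $n\ge c\log(2|A|)$ which has prime power conductor or class number one. Then $K$ contains infinitely many orders $\cO$ with $\Pic(\cO)\simeq A\times\Cl(K)$.
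\end{theorem}
\begin{proof}
Assumption \ref{genus} holds, and we may suppose that $n\ge2^{16}$. We claim that $\Gal(K/\Q)$ is not an elementary abelian $2$-group. If the conductor is a prime power, this is clear, since the group is cyclic.

Suppose then that $K$ has class number one and Galois group $(\Z/2\Z)^k$, where $k\ge16$. At least $k$ primes ramify in $K$, and each of them ramifies in at least half of the quadratic subfields. So at least $8$ primes ramify in some real quadratic subfield. By the theorem of Golod and Shafarevich, this subfield has an infinite class field tower, and so it is not contained in a number field of class number one \cite{Roquette}. This proves the claim.

There is therefore an element $\sigma$ whose order is $4$ or an odd prime, and $r(\sigma)\ge n/4$ by Lemma \ref{rank}. We have $\varphi(m)\le|A|$, and we can take $t$ with $2^t\le2|A|$. By (\ref{Dbound}), condition (\ref{condition}) holds as soon as
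$$2^{n/4}\ge128\,|A|^3\,n^{1+\sqrt n}.$$
This is true for all $n\ge c\log(2|A|)$ if $c$ is large enough.
\end{proof}

\subsection{An obstruction in bounded degree}
The degree in Theorem \ref{main} has to grow with $A$. The reason is that, for suitable $q$, almost all local contributions of order divisible by $q$ have even order, and only the units can cancel their $2$-parts.

\begin{proposition}\label{obstruction}
Let $K$ be any number field of degree at most $n$. Let $q>n$ be an odd prime such that $q-1$ has no odd prime factor less than or equal to $n$. If $\cO$ is an order in $K$ and $|\Pic(\cO)|$ is odd, then
$$\rk_q\Pic(\cO)\le\rk_q\Cl(K)+5n.$$
\end{proposition}
\begin{proof}
Put $G=\widehat{\cO}_K^\times/\widehat{\cO}^\times$. By (\ref{exact}) it suffices to show that $\rk_qG\le5n$. The same sequence shows that $\rk_2G\le n$, since $U$ is generated by at most $n$ elements and $|\Pic(\cO)|$ is odd.

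Let $\fp$ be a maximal ideal of $\cO$ with residue field $k$. Let $k_1,\ldots,k_e$ be the residue fields of the primes of $\cO_K$ above it, and put
$$T_\fp=(k_1^\times\times\cdots\times k_e^\times)/k^\times.$$
Reduction gives a surjection $G\to\prod_\fp T_\fp$, whose kernel is the image of the principal local units. The Sylow $q$-subgroup of this kernel is a quotient of the product of the groups of principal units at the primes of $K$ above $q$. It is therefore generated by at most $2n$ elements. The groups $T_\fp$ with $\fp$ above $2$ have total $q$-rank at most $n$. Since $\sum_\fp\rk_2T_\fp\le n$, it remains to prove that
$$\rk_qT_\fp\le2\rk_2T_\fp$$
whenever $b=|k|$ is odd.

If $e\ge2$, this follows from $\rk_qT_\fp\le e$ and $\rk_2T_\fp\ge e-1$. If $e=1$, then $T_\fp$ is cyclic of order $1+b+\cdots+b^{f-1}$, where $f=[k_1:k]\le n$. For even $f$ this order is even, and the inequality holds. For odd $f$ it is prime to $q$. Indeed, otherwise the order of $b$ modulo $q$ would divide $\gcd(f,q-1)=1$, and we would get $|T_\fp|\equiv f\not\equiv0\bmod q$.
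\end{proof}

\begin{theorem}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item Every finite abelian group is the class group of an order in a real abelian field of class number one.
\item There are real abelian fields of class number one and arbitrarily large degree.
\end{enumerate}
Moreover, if every finite abelian group is the class group of an order in some number field, then there are infinitely many number fields whose class number is $1$ or a prime power.
\end{theorem}
\begin{proof}
Theorem \ref{main} shows that (2) implies (1). For any $n$, Dirichlet's theorem gives an odd prime $q>n$ which is $2$ modulo every odd prime up to $n$. By Proposition \ref{obstruction}, the group $(\Z/q\Z)^{5n+1}$ is not the class group of an order in a field of class number one and degree at most $n$. So (1) implies (2).

Suppose that only finitely many number fields have class number $1$ or a prime power. Let $n$ bound both their degrees and their class numbers, and choose $q$ as above. If $\Pic(\cO)\simeq(\Z/q\Z)^{6n+1}$, then by (\ref{surj}) the fraction field of $\cO$ is one of these fields. This contradicts Proposition \ref{obstruction}.
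\end{proof}

\section{Examples}\label{examples}

\subsection{A pair of primes in a quadratic field}
Let $K=\Q(\sqrt2)$, which has class number one, and let $\varepsilon=1+\sqrt2$. The group $W$ is generated by $-\varepsilon^{-2}$. This unit reduces to $3$ modulo $\fl_1=(7,\sqrt2-3)$ and to $13$ modulo $\fl_2=(31,\sqrt2-8)$. Both are primitive roots. By Proposition \ref{presentation} with $S=\varnothing$, the orders $\cO(\fl_1)$ and $\cO(\fl_2)$ have trivial class group, whereas
$$\Pic(\cO(\fl_1,\fl_2))=\Pic(\Z[217\sqrt2])\simeq(\Z/6\Z\times\Z/30\Z)/\langle(1,1)\rangle\simeq\Z/6\Z.$$
The factor $\Z/3\Z$ is created by the pair, as in the proof of Theorem \ref{precise}. The factor $\Z/2\Z$ survives because a single unit cannot cancel two quadratic residue symbols.

\subsection{The real cyclotomic field of conductor 151}
Miller \cite{Miller2} proved, without any unproved hypothesis, that $K=\Q(\zeta_{151})^+$ has class number one.

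\begin{corollary}\label{explicit}
Let $A$ be a finite abelian group of exponent $m$ with $t\ge1$ generators, and suppose that $4^t\varphi(m)\le3\cdot10^{18}$. Then $A$ is the class group of infinitely many orders in $\Q(\zeta_{151})^+$. In particular, this holds for every abelian group of order at most $10^9$.
\end{corollary}
\begin{proof}
The field is cyclic of degree $n=75$. Let $\sigma$ generate its Galois group. Since the class number is one, all units are cyclotomic, and $\overline{U}$ is a cyclic $\Z[\sigma]$-module \cite[Theorem 8.2 and Proposition 8.11]{Washington}. So the cokernel of $\sigma-1$ on the $74$-dimensional space $\overline{U}/q\overline{U}$ has dimension at most one, and $r(\sigma)\ge73$. We have $D(75)=75$ and $2^{73}/(32\cdot75)>3\cdot10^{18}$. Thus Theorem \ref{precise} applies.

If $A\ne0$ and $t$ is minimal, then $|A|\ge2^{t-1}m$ and $m\ge2$. Hence $4^t\varphi(m)\le4|A|^2/m\le2|A|^2$, which gives the last assertion. For $A=0$, take $t=m=1$.
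\end{proof}

\end{document}
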